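\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\ii{\mathrm{i}}
\def\pos{\operatorname{pos}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Master series of Mellin--Barnes integrals]{Master series and series representations of multiple Mellin--Barnes integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
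\subjclass[2020]{33C70, 32A05, 32A27, 81Q30.}
\keywords{Mellin--Barnes integral, conic hull method, master series, Nilsson series, domain of convergence.}

\begin{abstract}
We settle the master series conjecture of Ananthanarayan, Banik, Friot and Ghosh on the domains of convergence of the series representations of an $N$--fold Mellin--Barnes integral. The conjectured inclusion of domains always holds. The conjectured equality holds for $N\leq 2$ and fails for every $N\geq 3$. It also fails for the massless pentagon Feynman integral. We first prove that these representations, resonant or not, sum to the integral, and we determine where they converge.
\end{abstract}
\maketitle

\section*{Introduction}

This note is about series expansions of $N$--fold Mellin--Barnes integrals
\begin{equation}\label{eqn:MB}
I(x)=\frac{1}{(2\pi\ii)^N}\int_{\gamma+\ii\RR^N}F(z)\,x^z\,dz,\qquad
F(z)=\frac{\prod_{i=1}^k\Gamma(\ip{b_i}{z}+g_i)}{\prod_{i=k+1}^n\Gamma(\ip{b_i}{z}+g_i)},
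\end{equation}
where the $b_i\in\QQ^N$ are nonzero and $g_i\in\CC$. Such integrals represent hypergeometric functions of several variables, roots of polynomials and Feynman integrals. For $N=1$, one expands $I$ by closing the contour on one side. Residue expansions for $N=2$ were obtained in \cite{PTC} and \cite{ZT}, see also \cite{FG} and \cite{BKW}.

For arbitrary $N$, Ananthanarayan, Banik, Friot and Ghosh \cite{ABFG1} formulated the \emph{conic hull method}. The vectors $b_1,\ldots,b_k$ cut their positive hull into chambers, and the method attaches to each chamber $C$ a sum of residues $S_C$, called a \emph{series representation} of $I$. It was extended in \cite{BF1} and \cite{BF2}, where it is applied to integrals with up to $104$ folds. Aleshkin and Liu \cite{AL} proved an expansion of this kind for hemisphere partition functions of abelian Calabi--Yau gauged linear sigma models. Domains of convergence of hypergeometric series have been studied since Horn \cite{Horn}; their relation to amoebas of discriminants is described in \cite{PST}, \cite{PT} and \cite{NPT}.

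One representation $S_C$ may consist of thousands of hypergeometric series, each with its own domain. To avoid examining them all, the authors of \cite{ABFG1} attach to $C$ a single \emph{master series} $M_C$. They conjecture that the domain of $M_C$ is contained in that of $S_C$, and that the two are equal when the denominator of $F$ cancels at most finitely many poles, in particular when there is no denominator (see Conjecture \ref{conj}). The conjecture was confirmed for certain triple integrals in \cite{ABFG2}, and master series are used to locate regions of convergence in \cite{BF1} and \cite{BF2}. We know of no earlier proof or counterexample.

Here we prove the inclusion for all $N$ and the equality for $N\leq2$, see Theorem \ref{thm:inclusion}. For every $N\geq 3$ the equality is false. Indeed, the Mellin integral of the general polynomial of degree $N+1$ has no denominator and has $2^N$ series representations, and equality holds for exactly five of them, see Theorem \ref{thm:five}. It also fails for the one--loop massless pentagon, see Example \ref{ex:pentagon}. Since the conjecture includes resonant parameters, Section \ref{sec:series} finds the domain of $S_C$ and proves that $S_C=I$ without any genericity assumption.

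\section{Preliminaries.}

\subsection{Notations.}
We put $\NN=\{0,1,\ldots\}$ and $\ell_i(z)=\ip{b_i}{z}+g_i$, with $\varepsilon_i=1$ for $i\leq k$ and $\varepsilon_i=-1$ for $i>k$. With the convention $0\log0=0$, let
$$\Delta=\sum_{i=1}^n\varepsilon_ib_i,\qquad \alpha(y)=\sum_{i=1}^n\varepsilon_i|\ip{b_i}{y}|,\qquad
\Phi(s)=\sum_{i=1}^n\varepsilon_i\ip{b_i}{s}\log|\ip{b_i}{s}|.$$
The function $\Phi$ is continuous on $\RR^N$, and
\begin{equation}\label{eqn:homog}
\Phi(\lambda s)=\lambda\Phi(s)+\ip{\Delta}{s}\lambda\log\lambda\qquad(\lambda>0).
\end{equation}
The integral is called \emph{degenerate} if $\Delta=0$.

We make two standing assumptions. The first is that $\alpha(y)>0$ for all $y\in\RR^N\setminus\{0\}$; in particular $b_1,\ldots,b_k$ span $\RR^N$. The second is that $\gamma\in\RR^N$ satisfies $\Re\ell_i(\gamma)>0$ for $i\leq k$. Other straight contours avoiding the poles reduce to this case by the reflection formula, see \cite{BF1}.

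Functions of $x$ are regarded as functions of $\log x\in\CC^N$, and we write $w=\Re\log x$. A series \emph{has domain} $U\subseteq\RR^N$ if $U+\ii\RR^N$ is the largest open set on whose compact subsets it converges normally.

Let $\Gamma^*(\zeta)=\Gamma(\zeta)$ for $\zeta\notin-\NN$ and $\Gamma^*(-m)=(-1)^m/m!$ for $m\in\NN$. We set
$$F^*(z)=\prod_{i=1}^n\Gamma^*(\ell_i(z))^{\varepsilon_i}.$$

\subsection{Chambers.}
For $\sigma\subseteq\{1,\ldots,k\}$, let $\pos(\sigma)=\sum_{i\in\sigma}\RR_{\geq0}b_i$. We call $\pos(\sigma)$ a \emph{wall} if $|\sigma|<N$. We call $\sigma$ a \emph{basis} if $b_\sigma=(b_i)_{i\in\sigma}$ is a basis of $\RR^N$. A \emph{chamber} is a connected component $C$ of the complement of the walls in $\pos(\{1,\ldots,k\})$. If $T_C$ denotes the set of bases $\sigma$ with $C\subseteq\pos(\sigma)$, then $C$ is the interior of $\bigcap_{\sigma\in T_C}\pos(\sigma)$, see \cite[Sections 14.4 and 15.2]{CLS}. Define
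$$K_\sigma=\{s\in\RR^N\mid\ip{b_i}{s}\geq0\text{ for all }i\in\sigma\},\qquad K_C=\bigcup_{\sigma\in T_C}K_\sigma.$$
The dual cone $C^*=\{s\mid\ip{w}{s}\geq0\text{ for all }w\in C\}$ is the convex hull of $K_C$.

\subsection{Residues.}
For $p\in\CC^N$, let $A(p)=\{i\leq k\mid\ell_i(p)\in-\NN\}$. Let $P_C$ be the set of points $p$ such that $A(p)$ contains some $\sigma\in T_C$. For a fixed basis $\sigma$, the points with $\sigma\subseteq A(p)$ are
\begin{equation}\label{eqn:poles}
p=p_\sigma-s,\qquad s\in K_\sigma\cap\Lambda_\sigma,
\end{equation}
where $p_\sigma$ is the common zero of the $\ell_i$, $i\in\sigma$, and $\Lambda_\sigma\subset\QQ^N$ is the lattice dual to $b_\sigma$. We say that $p$ is \emph{cancelled} if $\ell_i(p)\in-\NN$ for some $i>k$.

If $|A(p)|>N$, the point $p$ is \emph{resonant}. We separate the poles that meet there by perturbing the parameters, as in \cite[Theorem 3.5.1]{SST}. For $h\in\CC^k\times\{0\}\subseteq\CC^n$, let $F_h$ be the function $F$ with $g$ replaced by $g+h$. Let $u_\sigma=u_\sigma(h)$ be the solution of $\ip{b_i}{u}+h_i=0$, $i\in\sigma$. For $\sigma\subseteq A(p)$, the residue of $F_h(z)x^z$ at $p+u_\sigma$ is
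\begin{equation}\label{eqn:residue}
R_{p,\sigma}(h)=\frac{x^{p+u_\sigma}}{|\det b_\sigma|}\prod_{i\in\sigma}\Gamma^*(\ell_i(p))\prod_{i\notin\sigma}\Gamma\bigl(\ell_i(p+u_\sigma)+h_i\bigr)^{\varepsilon_i}.
\end{equation}
It is meromorphic in $h$. The value $R_p$ in the next lemma is a Jeffrey--Kirwan residue, compare \cite{BV}.

\begin{lemma}\label{lemma:JK}
Let $p\in P_C$, $A=A(p)$ and $\kappa=|A|-N$. The sum of the $R_{p,\sigma}(h)$ over all $\sigma\in T_C$ with $\sigma\subseteq A$ is holomorphic at $h=0$. Its value there is $R_p=x^pL_p(\log x)$, where $L_p$ is a polynomial of degree at most $\kappa$. If $p$ is not cancelled, the part of degree $\kappa$ of $L_p$ is $F^*(p)W_A$, where $W_A$ is a nonzero polynomial depending only on $A$ and $C$.
\end{lemma}

\begin{proof}
Near $(u,h)=(0,0)$ we have $F_h(p+u)=G(u,h)/\prod_{i\in A}(\ip{b_i}{u}+h_i)$ with $G$ holomorphic, and $G(0,0)=F^*(p)$ if $p$ is not cancelled. The sum in question is $x^pE(G(u,h)x^u)$, where
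$$E(H)=\sum_{\sigma\in T_C,\ \sigma\subseteq A}\frac{H|_{u=u_\sigma(h)}}{|\det b_\sigma|\prod_{i\in A\setminus\sigma}(\ip{b_i}{u_\sigma(h)}+h_i)}.$$
For $w\in C$, consider $\Pi_w=\{t\in\RR_{\geq0}^A\mid\sum t_ib_i=w\}$. This polyhedron is bounded, because $\ip{b_i}{\gamma-\Re p}>0$ for all $i\in A$. Since $w$ lies on no wall, it is simple of dimension $\kappa$, and the supports of its vertices are the bases occurring in $E$. By Brion's formula \cite{Brion}, the integral of an exponential over a polytope is the sum of the meromorphically continued integrals over its tangent cones at the vertices. Here this reads
$$E\bigl(e^{\ip{w}{u}}\bigr)=\int_{\Pi_w}e^{-\ip{h}{t}}\,dt,$$
where $dt$ is the quotient of the Lebesgue measures of $\RR^A$ and $\RR^N$.

Compare homogeneous parts in $h$. We find that $E(\ip{w}{u}^j/j!)$ is a polynomial in $h$, which is zero for $j<\kappa$ and equals $\operatorname{vol}(\Pi_w)>0$ for $j=\kappa$. As $C$ is open, the powers $\ip{w}{u}^j$ span the forms of degree $j$ in $u$. Hence every homogeneous part of $E(Gx^u)$ is a polynomial in $h$. Since $E(Gx^u)$ is a holomorphic germ divided by a product of linear forms, it is holomorphic. Its value at $h=0$ is obtained by applying $E$ to the part of degree $\kappa$ of $G(u,0)x^u$. This gives the remaining claims, with $W_A(w)=E(\ip{w}{u}^\kappa/\kappa!)$.
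\end{proof}

\begin{definition}
The \emph{series representation} attached to $C$ is $S_C=\sum_{p\in P_C}R_p$.
\end{definition}

Thus $S_C$ is a Nilsson series: its exponents lie in finitely many translated cones and its logarithmic degree is bounded. Without resonances, it is the sum over $\sigma\in T_C$ of the hypergeometric series supported on \eqref{eqn:poles}, which are the \emph{building blocks} of \cite{ABFG1}.

\subsection{Master series.}
For a closed cone $K\subseteq\RR^N$, not necessarily convex, set
$$U(K)=\{w\in\RR^N\mid\ip{w}{s}+\Phi(s)>0\text{ for all nonzero }s\in K\text{ with }\ip{\Delta}{s}=0\}.$$
This set is open and convex. We will use Horn's convergence theorem in the following form.

\begin{lemma}\label{lemma:Horn}
Let $\Lambda\subset\QQ^N$ be a lattice of rank $N$, let $p_0\in\CC^N$, and let $K$ be a rational polyhedral cone. For $s\in\Lambda$,
\begin{equation}\label{eqn:size}
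\log|F^*(p_0-s)|=-\Phi(s)+\ip{\Delta}{s}+O(\log(2+|s|)).
\end{equation}
Let $c_s$ be any positive numbers whose logarithms are given by the right hand side of \eqref{eqn:size}, and consider $\sum_{s\in K\cap\Lambda}c_se^{-\ip{w}{s}}$.
\begin{enumerate}
\item[i)] If $\ip{\Delta}{s}\geq0$ on $K$, the series converges normally on compact subsets of $U(K)$.
\item[ii)] If $w\notin U(K)$, every neighborhood of $w$ contains a ball on which a subsequence of the terms tends uniformly to infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Im\zeta$ is bounded and that $\zeta$ either is an integer or stays at a fixed positive distance from $\ZZ$. Stirling's formula and the reflection formula give
\begin{equation}\label{eqn:Stirling}
\log|\Gamma^*(\zeta)|=\xi\log|\xi|-\xi+O(\log(2+|\xi|)),\qquad\xi=\Re\zeta.
\end{equation}
The corresponding upper bound for $|1/\Gamma(\zeta)|$ needs no condition on the distance to $\ZZ$. Each $\ell_i(p_0-s)$ takes finitely many values modulo $\ZZ$, so \eqref{eqn:size} follows.

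By \eqref{eqn:homog}, the logarithm of the term at $\lambda s$, with $|s|=1$, is
$$-\lambda\bigl(\ip{w}{s}+\Phi(s)+\ip{\Delta}{s}(\log\lambda-1)\bigr)+O(\log\lambda)\qquad(\lambda\to\infty).$$
In case i), let $w$ vary in a compact subset of $U(K)$. Then $\ip{w}{s}+\Phi(s)$ has a positive lower bound on the unit vectors of $K$ near $\Delta^\perp$, and $\ip{\Delta}{s}$ has one on the remaining unit vectors of $K$. So the terms decay exponentially. In case ii), move $w$ slightly so that $\ip{w}{s}+\Phi(s)<0$ for some $s\in K\cap\Delta^\perp$. We may take $s\in\Lambda$, and the terms at its multiples grow exponentially near $w$.
\end{proof}

\begin{definition}
If $\Delta=0$, the \emph{master series} of the chamber $C$ is
$$M_C=\sum_{s\in C^*\cap\Lambda}F^*(p_0-s)\,x^{p_0-s},$$
with $p_0$ and $\Lambda$ as in Lemma \ref{lemma:Horn}.
\end{definition}

In \cite{ABFG1}, $\overline C$ is called the master conic hull and is assumed to have $N$ generators, and $\Lambda$ is dual to a suitable scaling of them. All the chambers in our counterexamples are of this kind. By Lemma \ref{lemma:Horn}, the domain of $M_C$ is $U(C^*)$ for every choice of $p_0$ and $\Lambda$.

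\begin{conj}[\cite{ABFG1}]\label{conj}
Assume that $\Delta=0$ and let $C$ be a chamber.
\begin{enumerate}
\item[a)] The domain of $M_C$ is contained in the domain of $S_C$.
\item[b)] If $k=n$, or more generally if only finitely many points of $P_C$ are cancelled, the two domains are equal.
\end{enumerate}
\end{conj}

\section{Convergence and sum of the series representations.}\label{sec:series}

In this section $C$ is a chamber with $\Delta\in\overline C$. For a degenerate integral, this is any chamber.

We say that $g$ is \emph{generic} if $\Re\ell_i(p)\notin\ZZ$ for every basis $\sigma$, every $p\in p_\sigma+\Lambda_\sigma$ and every $i\leq k$ outside $\sigma$. Fix $h^0\in\RR^k\times\{0\}$ such that $\ip{b_i}{u_\sigma(h^0)}+h^0_i\neq0$ for all such $\sigma$ and $i$. The numbers $\ell_i(p)$ take finitely many values modulo $\ZZ$. So, for any $g$, there is $r>0$ such that the following hold for $0<|\eta|\leq r$:
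\begin{itemize}
\item none of the numbers $\ell_i(p+u_\sigma(\eta h^0))+\eta h_i^0$ is an integer;
\item the parameter $g+\eta h^0$ is generic when $\Re\eta\neq0$;
\item $\gamma$ satisfies the standing assumption for $g+\eta h^0$.
\end{itemize}
By Lemma \ref{lemma:JK} and the mean value property,
\begin{equation}\label{eqn:mean}
R_p=\frac1{2\pi}\int_0^{2\pi}\sum_{\sigma\in T_C,\ \sigma\subseteq A(p)}R_{p,\sigma}(re^{\ii\theta}h^0)\,d\theta\qquad(p\in P_C).
\end{equation}

\begin{prop}\label{prop:domain}
The series $S_C$ converges normally on compact subsets of $U(K_C)+\ii\RR^N$. If only finitely many points of $P_C$ are cancelled, its domain is exactly $U(K_C)$.
\end{prop}

\begin{proof}
Let $\sigma\in T_C$ and $p=p_\sigma-s$ as in \eqref{eqn:poles}. Applying \eqref{eqn:Stirling} to \eqref{eqn:residue} gives
\begin{equation}\label{eqn:uniform}
\log|R_{p,\sigma}(\eta h^0)|\leq-\ip{w}{s}-\Phi(s)+\ip{\Delta}{s}+O(\log(2+|s|)),
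\end{equation}
uniformly for $|\eta|=r$ and for $\log x$ in a compact set. Since $\Delta\in\pos(\sigma)$ and $U(K_C)=\bigcap_{\sigma\in T_C}U(K_\sigma)$, the first claim follows from \eqref{eqn:mean} and Lemma \ref{lemma:Horn} i).

On polynomials of degree at most $k-N$, the supremum on a fixed ball bounds every coefficient up to a constant. There are finitely many polynomials $W_A$. Hence, by Lemma \ref{lemma:JK}, the supremum of $|L_p|$ on that ball is at least a positive constant times $|F^*(p)|$ for all $p$ that are not cancelled. If $w\notin U(K_\sigma)$ for some $\sigma\in T_C$, Lemma \ref{lemma:Horn} ii) now shows that the terms of $S_C$ are unbounded near every point with real part $w$.
\end{proof}

To move the contour we need an estimate that is uniform in its real part.

\begin{lemma}\label{lemma:bound}
Fix $\epsilon>0$. For all $y\in\RR^N$ and all $\beta\in\RR^N$ such that each $\Re\ell_i(\beta)$, $i\leq k$, is at distance at least $\epsilon$ from $-\NN$, we have
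$$\log|F(\beta+\ii y)|\leq\ip{\Delta}{\beta}\log(2+|\beta|)-\tfrac\pi2\alpha(y)+\epsilon|y|+O_\epsilon(2+|\beta|).$$
\end{lemma}

\begin{proof}
If $\zeta$ is at distance at least $\epsilon$ from $-\NN$, then
$$\log|\Gamma(\zeta)|=\Re\zeta\,\log(1+|\zeta|)-\tfrac\pi2|\Im\zeta|+O_\epsilon\bigl(|\Re\zeta|+\log(2+|\zeta|)\bigr).$$
This is Stirling's formula for $\Re\zeta\geq1/2$, and it follows by reflection for $\Re\zeta<1/2$. The resulting upper bound for $|1/\Gamma(\zeta)|$ holds for all $\zeta$.

Put $\rho=2+|\beta|$ and $\zeta=\ell_i(\beta+\ii y)$, so that $\Re\zeta=O(\rho)$. The quantity $|\Re\zeta|\cdot|\log((1+|\zeta|)/\rho)|$ is at most $\rho$ if $1+|\zeta|\leq\rho$, and it is $O(\rho\log(2+|y|/\rho))$ otherwise. We may therefore replace $\log(1+|\zeta|)$ by $\log\rho$ in all the factors, with a total error of at most $\epsilon|y|+O_\epsilon(\rho)$. Finally, $\sum\varepsilon_i\Re\ell_i(\beta)=\ip{\Delta}{\beta}+O(1)$.
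\end{proof}

In particular, $I$ is holomorphic in the parameters near $g$ and in $\log x\in\RR^N+\ii\Theta$, where
$$\Theta=\{\theta\in\RR^N\mid|\ip{\theta}{y}|<\tfrac\pi2\alpha(y)\text{ for all }y\neq0\}.$$

In the next proof we regard the integral as a function on the cells of a hyperplane arrangement and expand it in indicator functions of orthants. For finite arrangements, such expansions go back to Varchenko and Gel'fand \cite{VG}.

\begin{theorem}\label{thm:conic}
If $\Delta\in\overline C$, then $I=S_C$ on $U(K_C)+\ii\Theta$.
\end{theorem}

\begin{proof}
Assume first that $g$ is generic. The hyperplanes $\Re\ell_i=m$, for $i\leq k$ and $m\in\ZZ$, form a periodic arrangement in $\RR^N$. Its open cells are bounded, and each vertex $v$ lies on exactly $N$ hyperplanes, indexed by a basis $\sigma$. Choose a point $\beta_Q$ in each cell $Q$, periodically. Let $I_Q$ be the integral \eqref{eqn:MB} taken over $\beta_Q+\ii\RR^N$. By Cauchy's theorem, any other point of $Q$ gives the same value. Moreover, $I=I_{Q_0}$ for a cell $Q_0$ on which all $\Re\ell_i$, $i\leq k$, are positive.

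The $2^N$ cells $Q_\delta$ around $v$ are indexed by the signs $\delta\in\{\pm1\}^\sigma$ of the functions $\ip{b_i}{\cdot-v}$. Write $v=\Re p$ with $p\in p_\sigma+\Lambda_\sigma$. Put $\mathcal R_v=R_{p,\sigma}(0)$ if $\sigma\subseteq A(p)$, and $\mathcal R_v=0$ otherwise. Taking the $\ell_i$, $i\in\sigma$, as coordinates and applying the residue theorem in a thin vertical strip in each of them, we get
\begin{equation}\label{eqn:jump}
\sum_\delta\operatorname{sgn}(\delta)\,I_{Q_\delta}=\mathcal R_v,\qquad\text{where }\operatorname{sgn}(\delta)=\prod_{i\in\sigma}\delta_i.
\end{equation}

Choose $w_0\in C$ so that all its coordinates in every basis $b_\sigma$ are nonzero and have the same signs as the nonzero coordinates of $\Delta$. The sum of $\Delta$ and a small generic vector of $C$ will do. For a vertex $v$ with basis $\sigma$, let $\delta^v$ be the sign vector of $w_0$ in $b_\sigma$, and let
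$$O_v=\{\beta\in\RR^N\mid\delta^v_i\ip{b_i}{\beta-v}>0\text{ for all }i\in\sigma\}.$$
There is $c>0$ such that
\begin{equation}\label{eqn:orthant}
\ip{w_0}{\beta-v}\geq c\,|\beta-v|\quad\text{and}\quad\ip{\Delta}{\beta-v}\geq0\qquad(\beta\in O_v).
\end{equation}
For $M>0$, define
$$J_Q=\sum_{v:\ Q\subseteq O_v,\ \ip{w_0}{v}\geq-M}\operatorname{sgn}(\delta^v)\,\mathcal R_v.$$
This sum is finite by \eqref{eqn:orthant}. If $\mathcal R_v\neq0$, then $Q_0\subseteq O_v$ exactly when all $\delta_i^v=1$, that is, when $\sigma\in T_C$. Thus the $J_{Q_0}$ are partial sums of $S_C$ that exhaust it as $M\to\infty$.

We claim that the $J_Q$ satisfy \eqref{eqn:jump} at every vertex $v$ with $\ip{w_0}{v}\geq-M$. Indeed, $v$ itself contributes $\mathcal R_v$. For a vertex $v'\neq v$, some hyperplane through $v$ misses $v'$. Crossing that hyperplane changes $\operatorname{sgn}(\delta)$ and does not affect the condition $Q_\delta\subseteq O_{v'}$, so $v'$ contributes zero. Therefore $D_Q=I_Q-J_Q$ satisfies
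\begin{equation}\label{eqn:recursion}
\sum_\delta\operatorname{sgn}(\delta)\,D_{Q_\delta}=0\qquad\text{whenever }\ip{w_0}{v}\geq-M.
\end{equation}

Let $\mu(Q)$ be the minimum of $\ip{w_0}{\cdot}$ on $\overline Q$. It is attained at a vertex $v$ with $Q\subseteq O_v$. By \eqref{eqn:orthant}, $v$ also minimizes $\ip{\Delta}{\cdot}$ on $\overline Q$. If $\mu(Q)\geq-M$, relation \eqref{eqn:recursion} expresses $D_Q$ as a signed sum of the $D_{Q'}$ over the other $2^N-1$ cells $Q'$ at $v$. Each $Q'$ has an edge from $v$ along which $\ip{w_0}{\cdot}$ decreases. By periodicity, $\mu(Q')\leq\mu(Q)-c'$ for a constant $c'>0$. Also, the minimum of $\ip{\Delta}{\cdot}$ on $\overline{Q'}$ is at most its minimum on $\overline Q$.

Start from $Q_0$ and repeat this step until all cells have $\mu<-M$. This takes $O(M)$ rounds. It expresses $D_{Q_0}$ as a signed sum of $e^{O(M)}$ terms $D_Q$, where
$$\mu(Q)<-M,\qquad|\beta_Q|=O(M),\qquad\ip{\Delta}{\beta_Q}\leq O(1).$$
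For these cells $J_Q=0$, by \eqref{eqn:orthant}. Now let $\log x=\lambda w_0+w'$, with $\lambda>0$, $w'\in\RR^N$ and $|w'|<1$. Lemma \ref{lemma:bound} gives
$$|I-J_{Q_0}|\leq\exp\bigl(-\lambda M+O(M)+O(\lambda)\bigr),$$
with constants independent of $\lambda$ and $M$. Fix $\lambda$ large. Then $\lambda w_0+w'\in U(K_C)$, because $\ip{w_0}{\cdot}$ is positive on $K_C\setminus\{0\}$. Letting $M\to\infty$ shows that $I=S_C$ on a real ball in $U(K_C)$. Both sides are holomorphic on the convex set $U(K_C)+\ii\Theta$, so they agree on it.

For arbitrary $g$, apply the generic case to $g+\eta h^0$ with $|\eta|=r$ and $\Re\eta\neq0$. The integral with these parameters equals $\sum_p\sum_\sigma R_{p,\sigma}(\eta h^0)$. By \eqref{eqn:uniform} we may average this identity over the circle term by term, and \eqref{eqn:mean} gives $I=S_C$.
\end{proof}

\begin{remark}
A chamber with $\Delta\in\overline C$ always exists. Indeed, if $\ip{b_i}{y}\geq0$ for all $i\leq k$, then $\ip{\Delta}{y}\geq\alpha(y)\geq0$. Hence $\Delta\in\pos(\{1,\ldots,k\})$.
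\end{remark}

\section{Master series versus series representations.}

From now on $\Delta=0$, so $\Phi$ is positively homogeneous. By Proposition \ref{prop:domain}, Conjecture \ref{conj} b) asks whether $U(K_C)$ is unchanged when $K_C$ is replaced by its convex hull $C^*$.

\begin{theorem}\label{thm:inclusion}
Conjecture \ref{conj} a) holds for all $N$, and Conjecture \ref{conj} b) holds for $N\leq2$.
\end{theorem}

\begin{proof}
Since $K_C\subseteq C^*$, we have $U(C^*)\subseteq U(K_C)$, and a) follows from Proposition \ref{prop:domain}. If $N\leq2$, a chamber is a half--line or a sector of angle less than $\pi$ between two consecutive rays $\RR_{\geq0}b_i$. So $\overline C=\pos(\sigma)$ for some $\sigma\in T_C$, and $C^*=K_\sigma=K_C$.
\end{proof}

The obstruction to equality comes from the faces of $C^*$. When $C$ is simplicial, passing to a face amounts to setting some of the variables of the master series equal to zero.

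\begin{lemma}\label{lemma:face}
Let $e,e'\in\QQ^N$ generate a two--dimensional face of $C^*$. Assume that
\begin{enumerate}
\item[i)] no vector $\lambda e+\lambda'e'$ with $\lambda,\lambda'>0$ belongs to $K_C$;
\item[ii)] $\Phi(e+e')<\Phi(e)+\Phi(e')$.
\end{enumerate}
Then $M_C$ diverges on a nonempty open subset of $U(K_C)$.
\end{lemma}

\begin{proof}
Choose $w_0\in\overline C$ such that the face is $C^*\cap w_0^\perp$. By ii), there is $w\in\RR^N$ with
$$\ip{w}{e}+\Phi(e)>0,\qquad\ip{w}{e'}+\Phi(e')>0,\qquad\ip{w}{e+e'}+\Phi(e+e')<0.$$
The unit vectors $s\in K_C$ with $\ip{w}{s}+\Phi(s)\leq0$ form a compact set. By i) and the first two inequalities, this set misses the face, so $\ip{w_0}{s}$ has a positive lower bound on it. Since $\ip{w_0}{\cdot}\geq0$ on $K_C$, we get $w+\lambda w_0\in U(K_C)$ for all large $\lambda$. The third inequality still holds near $w+\lambda w_0$. There, by \eqref{eqn:size}, the terms of $M_C$ along the ray through $e+e'$ grow exponentially.
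\end{proof}

We apply this to the Mellin transform of a power of the general polynomial of degree $d=N+1$. For $x_j>0$ and $0<\mu<d\nu$, the function
$$d\,\Gamma(\nu)\int_0^\infty t^{\mu-1}(1+x_1t+\cdots+x_Nt^N+t^d)^{-\nu}\,dt$$
is the integral \eqref{eqn:MB} with small negative $\gamma_j$ and
\begin{equation}\label{eqn:Mellin}
F(z)=\Gamma\Bigl(\nu-\frac\mu d+\sum_{j=1}^N\frac{d-j}{d}z_j\Bigr)\,\Gamma(-z_1)\cdots\Gamma(-z_N)\,\Gamma\Bigl(\frac\mu d+\sum_{j=1}^N\frac jdz_j\Bigr).
\end{equation}
This integral is degenerate, has no denominator, and satisfies the standing assumptions.

Number its factors $0,\ldots,d$ in the order written. The map $s\mapsto(\ip{b_i}{s})_i$ identifies $\RR^N$ with
$$\mathcal L=\Bigl\{(s_0,\ldots,s_d)\in\RR^{d+1}\Bigm|\sum s_i=\sum i\,s_i=0\Bigr\},$$
and $\Phi(s)=\sum s_i\log|s_i|$. The dual of $\mathcal L$ consists of the functions on $\{0,\ldots,d\}$ modulo affine functions, and $b_i$ is the class of the unit vector $\mathbf 1_i$.

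The bases are the complements of pairs $\{a,c\}$. A function lies in the corresponding cone when its graph lies on or above the line through its values at $a$ and $c$. It lies on a wall when three points of its graph lie on one lower supporting line. Hence the chambers are indexed by the $2^N$ sets $V$ with $\{0,d\}\subseteq V\subseteq\{0,\ldots,d\}$. The chamber $C_V$ consists of the functions that touch their lower convex envelope exactly on $V$, the envelope having a corner at each point of $V\setminus\{0,d\}$. Therefore
\begin{equation}\label{eqn:KV}
s\in K_{C_V}\iff\{i\mid s_i<0\}\subseteq\{a,c\}\text{ for two consecutive elements }a<c\text{ of }V.
\end{equation}
For $0<j<d$, let $a<j<c$ be the nearest elements of $V$ on either side of $j$, and set
$$f_j=\pm\Bigl(\mathbf 1_j-\frac{c-j}{c-a}\mathbf 1_a-\frac{j-a}{c-a}\mathbf 1_c\Bigr),$$
with the sign $+$ if $j\notin V$ and $-$ if $j\in V$. Then $C_V$ is defined by the $N$ inequalities $\ip{w}{f_j}>0$. As $C_V$ contains no line, $C_V^*$ is the simplicial cone generated by $f_1,\ldots,f_N$.

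\begin{theorem}\label{thm:five}
Let $N\geq3$. For the integrand \eqref{eqn:Mellin}, the series $M_{C_V}$ and $S_{C_V}$ have the same domain if and only if $V\subseteq\{0,1,d-1,d\}$ or $V=\{0,1,\ldots,d\}$. For each of the other $2^N-5$ chambers, there is a nonempty open set on which $S_{C_V}$ converges to $I$ and $M_{C_V}$ diverges. In particular, Conjecture \ref{conj} b) is false for every $N\geq3$.
\end{theorem}

\begin{proof}
Write $C=C_V$. By Proposition \ref{prop:domain}, the domain of $S_C$ is $U(K_C)$.

Suppose that $V\subseteq\{0,1,d-1,d\}$. Then $V$ has consecutive elements $a\leq1$ and $c\geq d-1$, and each $f_j$ is nonnegative outside $\{a,c\}$. By \eqref{eqn:KV}, $C^*=K_C$, so the domains agree.

Suppose that $V=\{0,\ldots,d\}$, and let $s\in C^*$ be nonzero. Then $\sum s_i\varphi(i)\geq0$ for every convex function $\varphi$. In other words, the positive part $s^+$ dominates the negative part $s^-$ in the convex order. By the dilation theorem \cite{Strassen}, this means that $s^+=\sum_jm^j$, where $j$ runs over the indices with $s_j<0$ and $m^j\in\RR^{d+1}_{\geq0}$ has total mass $|s_j|$ and barycenter $j$. The vectors $s^j=m^j+s_j\mathbf 1_j$ lie in $K_C\setminus\{0\}$ and have sum $s$. Their negative entries are those of $s$, each occurring once. Since $(\sum t_j)\log(\sum t_j)\geq\sum t_j\log t_j$ for $t_j\geq0$, we obtain $\Phi(s)\geq\sum_j\Phi(s^j)$. Thus, for $w\in U(K_C)$,
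$$\ip{w}{s}+\Phi(s)\geq\sum_j\bigl(\ip{w}{s^j}+\Phi(s^j)\bigr)>0.$$
Hence $U(K_C)=U(C^*)$.

In all other cases, $V$ has consecutive elements $a<c$ with $c-a\geq2$, and either $a\geq2$ or $c\leq d-2$. By the symmetry $i\mapsto d-i$ we may assume that $c\leq d-2$. The vector $f_{c-1}$ is supported on $\{a,c-1,c\}$ and is negative at $a$ and $c$. The vector $f_{c+1}$ is supported on $c$ and two larger indices, and it is negative at one of the latter. So any combination of the two with positive coefficients is negative at $a$ and at an index greater than $c$. By \eqref{eqn:KV}, it is not in $K_C$.

Let $e$ be the positive multiple of $f_{c-1}$ with $e_c=-1$. Let $e'$ be the positive multiple of $f_{c+1}$ with $e'_c=-1$ if $c+1\notin V$, and with $e'_c=2$ if $c+1\in V$. The supports of $e$ and $e'$ meet only at $c$. In both cases, therefore,
$$\Phi(e+e')-\Phi(e)-\Phi(e')=-2\log2.$$
Lemma \ref{lemma:face} and Theorem \ref{thm:conic} finish the proof.
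\end{proof}

\begin{remark}
The simplest instance is the quartic with $V=\{0,2,4\}$. Here $e=(-1,2,-1,0,0)$ and $e'=(0,0,-1,2,-1)$ correspond to the variables $x_1^2/x_2$ and $x_3^2/x_2$, and $\Phi(e)=\Phi(e')=\Phi(e+e')=\log4$. At $x_1=x_3=\sqrt{3x_2}$ with $x_2$ large, the series representation converges and the master series diverges.
\end{remark}

The same obstruction occurs in a Feynman integral to which the conic hull method has been applied.

\begin{example}\label{ex:pentagon}
Write $z_{12}=z_1+z_2$, and so on. Up to a prefactor, the one--loop massless pentagon in dimension $4-2\epsilon$ is the integral \eqref{eqn:MB} with
\begin{align*}
F(z)={}&\Gamma(-z_1)\Gamma(-z_2)\Gamma(-z_3)\Gamma(-z_4)\,\Gamma(1+z_{12})\Gamma(1+z_{23})\Gamma(1+z_{34})\\
&\times\Gamma(-2-\epsilon-z_{123})\,\Gamma(-2-\epsilon-z_{234})\,\Gamma(3+\epsilon+z_{1234}),
\end{align*}
see \cite[Section 3]{BF1}. It is degenerate, and the standing assumptions hold with all $\gamma_j=-1/10$ for $\epsilon$ near $-2$. The sets $U(K_C)$ and $U(C^*)$ do not depend on $\epsilon$.

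Put $X=(x_2/x_1,\,x_1/x_3,\,x_3/x_4,\,x_4)$ and use $v_j=-\log|X_j|$ as linear coordinates for $w$. In these coordinates $b_1,\ldots,b_{10}$ are the columns of
$$\left(\begin{array}{rrrrrrrrrr}
-1&1&0&0&0&-1&0&0&1&0\\
1&0&-1&0&-1&1&1&0&-1&0\\
0&0&1&-1&0&-1&0&1&0&0\\
0&0&0&1&0&0&-1&0&1&-1
\end{array}\right).$$

The orthant $C=\{v_1,\ldots,v_4>0\}$ is a chamber. To see this, suppose that three columns generate a cone meeting $C$. Every row must have a positive entry among them. So they are column $9$, one of the columns $3,8$, and one of the columns $1,6,7$. If the last is $1$ or $6$, then $v_1+v_2\leq0$ on the cone, and if it is $7$, then $v_2+v_4\leq0$. Thus no wall meets $C$. On the other hand, the facets $v_1=0,\ldots,v_4=0$ of $\overline C$ lie in the walls given by $\{4,7,8\}$, $\{2,4,8\}$, $\{1,2,9\}$ and $\{1,2,8\}$, respectively.

Let $e,e'$ be the generators of $C^*$ with $\ip{w}{e}=v_1$ and $\ip{w}{e'}=v_3$. Their values on the $b_i$ are the first and third rows, so
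$$\Phi(e)=\Phi(e')=0,\qquad\Phi(e+e')=-2\log2.$$
A combination $s$ of $e$ and $e'$ with positive coefficients is negative on $b_1$, $b_4$ and $b_6$. Hence a basis $\sigma$ with $s\in K_\sigma$ avoids these three columns. All the other columns satisfy $v_2+v_4\leq0$, so $\sigma\notin T_C$. Lemma \ref{lemma:face} therefore applies. Its proof shows that, for
$$x_2/x_1=x_3/x_4=2/3,\qquad x_1/x_3=x_4=t,$$
with $t>0$ small, the series $S_C$ converges to the pentagon integral while its master series diverges.
\end{example}

\end{document}
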